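# A short proof of the sharp Doob inequality for a union of filtrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cichomski and Osękowski found the best constant in Doob's $L^p$ inequality for a union of $k$ unrelated filtrations. Their proof uses a rearrangement theorem and a covering argument on a tree. We give a self-contained proof, including sharpness, in about a page. The upper bound uses only the inequalities of Young and Hölder and basic properties of conditional expectation.

## 1. The theorem and its history

Fix $1<p<\infty$ and an integer $k\ge1$. For $j=1,\dots,k$, let $\mathcal G^j_1\subseteq\dots\subseteq\mathcal G^j_n$ be a filtration on a probability space $(\Omega,\mathcal F,\mathbb P)$. No relation between different filtrations is assumed. For integrable $\xi$, put

$$
M_j=\max_{1\le i\le n}\big|\mathbb E(\xi\mid\mathcal G^j_i)\big|,\qquad M=\max_{1\le j\le k}M_j .
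$$

The function

$$
\varphi_p(c)=1-pc^{p-1}+(p-1)c^p
$$

has derivative $p(p-1)c^{p-2}(c-1)$. It therefore decreases strictly from $1$ to $0$ on $[0,1]$, and then increases strictly to infinity. Let $C_{p,k}>1$ be the unique positive solution of $\varphi_p(C)=k$, that is, of

$$
(p-1)C^p-pC^{p-1}-(k-1)=0 .
$$

**Theorem 1** (Cichomski–Osękowski [3, Theorem 1.1]). *For every $\xi\in L^p$,*

$$
\|M\|_p\le C_{p,k}\|\xi\|_p .
$$

*The constant is best possible: on any nonatomic probability space and for any $\varepsilon>0$, there are an integer $n$, filtrations as above and $\xi\in L^p$ with $\|M\|_p>(C_{p,k}-\varepsilon)\|\xi\|_p$.*

**Previous work.** The case $k=1$ is Doob's inequality [4], with $C_{p,1}=p/(p-1)$. Grafakos and Montgomery-Smith [6] showed that $C_{p,2}$ is the norm of the uncentered maximal operator on the line. They add two rising-sun identities at each level, correct for the overlap, integrate over the levels and apply Hölder's inequality. Grafakos and Kinnunen [5] treated general measures on the line.

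The only proof of Theorem 1 for general $k$ that I know of is the one in [3]. Its upper bound has four stages:

1. An identity for the maximal function of a radially decreasing function on a star with $k$ rays.
2. A rearrangement theorem, based on Doob's weak-type inequality, which transfers the problem to the star.
3. A selection algorithm for balls in the star, which gives a weak-type inequality there.
4. Integration over the levels, followed by Hölder's inequality.

**What is new.** The contribution of this note is the proof. We write the one-filtration estimate as $\mathbb E D(\xi,M_j)\le\mathbb E\xi^p$, for $\xi\ge0$ and a *nonnegative* function $D$. At each point $M$ equals one of the $M_j$, so

$$
D(\xi,M)\le\sum_j D(\xi,M_j).
$$

This observation replaces all four stages except the final use of Hölder's inequality.

One could also shorten [3] by integrating the level-set inequality that appears inside its second stage. That route still needs the weak-type inequality, an enlargement of the filtrations, a disjoint decomposition of the level sets and Fubini's theorem. The proof below needs none of these.

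For sharpness we use the power-law example of [3], which extends that of [6], with a shorter verification.

Sections 2 and 3 are the complete proof of Theorem 1. Section 4 is a supplement, giving short proofs of the other two theorems of [3].

## 2. Proof of the inequality

Replacing $\xi$ by $|\xi|$ can only increase $M$, and the case $\xi=0$ is trivial. So assume that $\xi\ge0$ and $\|\xi\|_p=1$. For $x,m\ge0$ let

$$
D(x,m)=x^p-p\,x\,m^{p-1}+(p-1)m^p .
$$

Then $D\ge0$ by Young's inequality, $D(x,x)=0$ and $D(x,0)=x^p$. By Hölder's inequality, $D(U,V)$ is integrable for nonnegative $U,V\in L^p$. This covers every expectation below.

**One filtration.** Fix $j$, and put $X_i=\mathbb E(\xi\mid\mathcal G^j_i)$, $S_0=0$ and $S_i=\max(S_{i-1},X_i)$. Thus $S_n=M_j$. The difference $D(x,S_i)-D(x,S_{i-1})$ is affine in $x$, with $\mathcal G_i^j$-measurable coefficients. Hence

$$
\mathbb E\big[D(\xi,S_i)-D(\xi,S_{i-1})\big]=\mathbb E\big[D(X_i,S_i)-D(X_i,S_{i-1})\big]\le0 .
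$$

Indeed, at each point either $S_i=S_{i-1}$, or $S_i=X_i$ and $D(X_i,S_i)=0$. Summing over $i$ gives

$$
\mathbb E D(\xi,M_j)\le\mathbb E D(\xi,0)=1. \tag{1}
$$

**All $k$ filtrations.** At each point $M$ equals one of the $M_j$, and $D\ge0$. Therefore

$$
\varphi_p\big(\|M\|_p\big)\;\le\;\mathbb E D(\xi,M)\;\le\;\sum_{j=1}^k\mathbb E D(\xi,M_j)\;\le\;k, \tag{2}
$$

where the first step is Hölder's inequality $\mathbb E[\xi M^{p-1}]\le\|M\|_p^{p-1}$. Since $\varphi_p>k$ on $(C_{p,k},\infty)$, we get $\|M\|_p\le C_{p,k}$. ∎

## 3. Proof of sharpness

Write $\mathbb E[Z;A]$ for $\mathbb E[Z\mathbf 1_A]$. Fix $c$ with $1<c<C_{p,k}$. Then $\varphi_p(c)<k$, so by continuity $\varphi_q(c)<k$ for some $q>p$.

Let $\xi$ satisfy $\mathbb P(\xi>s)=s^{-q}$ for $s\ge1$, so that $\xi\in L^p$. Let $J$ be uniform on $\{1,\dots,k\}$ and independent of $\xi$. Such a pair exists on any nonatomic space. For $t\ge c$ put

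$$
A_j(t)=\{J=j,\ c\xi>t\}\cup\{J\ne j,\ \xi>t\}.
$$

For $s\ge1$ we have $\mathbb E[\xi-t;\xi>s]=\frac q{q-1}s^{1-q}-ts^{-q}$. Taking $s=t/c$ with weight $1/k$, and $s=t$ with weight $(k-1)/k$, gives

$$
\mathbb E\big[\xi-t;A_j(t)\big]=\frac{t^{1-q}}{k(q-1)}\big(k-\varphi_q(c)\big)>0. \tag{3}
$$

So the mean of $\xi$ over $A_j(t)$ exceeds $t$.

Enumerate the rationals in $[c,\infty)$, and sort the first $n$ of them as $t_1<\dots<t_n$. Define

$$
\mathcal G_i^j=\sigma\big(A_j(t_1),\dots,A_j(t_i)\big).
$$

The sets $A_j(t)$ shrink as $t$ grows, so $A_j(t_i)$ is an atom of $\mathcal G_i^j$. By (3), $\mathbb E(\xi\mid\mathcal G^j_i)>t_i$ on this atom. Since $\bigcup_j A_j(t_i)=\{c\xi>t_i\}$, we obtain

$$
M\ge\max_{i\le n}\;t_i\mathbf 1_{\{c\xi>t_i\}} .
$$

As $n\to\infty$, the right side increases to $c\xi$ almost surely. By monotone convergence, $\liminf_n\|M\|_p\ge c\|\xi\|_p$. Choosing $c>C_{p,k}-\varepsilon$ completes the proof of Theorem 1. ∎

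**Sources of the ingredients.** Inequality (1) is equivalent to $(p-1)\mathbb EM_j^p\le p\,\mathbb E[\xi M_j^{p-1}]$, a classical step in Doob's proof. Our telescoping derivation of it is a variant of the pathwise argument in [1]. The function $D$ is the Bregman divergence of $x^p$, and each telescoping step reflects the fact that conditional expectation minimizes expected Bregman divergence [2]. The closing use of Hölder's inequality is as in [6] and [3]. No result from these papers was assumed above.

## 4. Supplement: the two companion theorems

Theorem 1 no longer depends on the other two theorems of [3], but they also have short proofs.

Let $\mathcal R_k$ consist of $k$ copies of $[0,1]$ glued at $0$. Give it the path metric and normalized length measure $\lambda$, and write $|x|$ for the distance to $0$. Let $\mathcal Mf(x)$ be the supremum of the means of $|f|$ over open balls containing $x$. For a random variable $Z$, let

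$$
Z^*(u)=\inf\{s>0:\mathbb P(|Z|>s)\le u\}
$$

be its decreasing rearrangement. We also regard $Z^*$ as the function $x\mapsto Z^*(|x|)$ on $\mathcal R_k$.

**Theorem 2** ([3, Theorem 1.3]). *For every integrable $\xi$, we have $M^*\le\mathcal M\xi^*$ on $\mathcal R_k$.*

*Proof.* Replace $\xi$ by $|\xi|$ and append $\mathcal F$ to each filtration. This can only increase $M$, and now $M\ge\xi\ge0$. Fix $x\in\mathcal R_k$ and $0<s<M^*(x)$. Put $a=\mathbb P(M>s)$ and $b=\mathbb P(\xi>s)$. Then $|x|<a$ and $b\le a$. Also $b>0$, since otherwise $M\le s$ almost surely.

Splitting $\{M_j>s\}$ according to the first $i$ with $\mathbb E(\xi\mid\mathcal G_i^j)>s$ gives Doob's bound $\mathbb E[\xi-s;M_j>s]\ge0$. Hence $\mathbb E[(s-\xi)_+;M_j>s]\le\mathbb E(\xi-s)_+$. The integrand is nonnegative, so we may again sum over $j$:

$$
\int_b^a(s-\xi^*)\,du\le\mathbb E\big[(s-\xi)_+;M>s\big]\le k\,\mathbb E(\xi-s)_+=k\int_0^b(\xi^*-s)\,du. \tag{4}
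$$

For the first step, note that $(s-\xi^*)_+$ is the increasing rearrangement of $(s-\xi)_+$. Its integral over $(0,a)$, which is the left side of (4), is therefore at most the integral of $(s-\xi)_+$ over any event of probability $a$.

Let $B$ consist of $[0,a)$ on a ray containing $x$ and $[0,b)$ on each other ray. This is the open ball of radius $(a+b)/2$ centered at the point $(a-b)/2$ of the first ray, and it contains $x$. Inequality (4) says that $\int_B(\xi^*-s)\,d\lambda\ge0$. Thus $\mathcal M\xi^*(x)\ge s$. Let $s\uparrow M^*(x)$. ∎

**Theorem 3** ([3, Theorem 1.2]). *For $k\ge2$, the norm of $\mathcal M$ on $L^p(\mathcal R_k)$ is $C_{p,k}$.*

The arXiv statement also includes $k=1$, where it must be read as referring to Hardy's one-sided operator. Since $\mathcal R_1$ is a rescaled copy of $\mathcal R_2$, the uncentered operator on $\mathcal R_1$ has norm $C_{p,2}$.

*Proof.* The lower bound follows from Section 3 and Theorem 2.

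For the upper bound, let $f\ge0$ with $\|f\|_p=1$, and write $f_B$ for its mean over $B$. By Lindelöf's theorem, applied to $\{\mathcal Mf>s\}$ for rational $s$, countably many balls suffice to define $\mathcal Mf$. By monotone convergence, it is then enough to bound $F=\max_{B\in\mathcal B}f_B\mathbf 1_B$ for a finite family $\mathcal B$ of balls.

Fix $s>0$, and choose a minimal cover of $\{F>s\}$ by balls $B\in\mathcal B$ with $f_B>s$. Let $N(x)$ count the balls of this cover that contain $x$. The familiar argument for intervals shows that $N\le k$, as follows. Since $k\ge2$, the $k$ paths from $x$ to the tips of the rays cover $\mathcal R_k$. A ball containing $x$ meets each path in an initial segment. For each path, choose among the balls of the cover that contain $x$ one with the largest such segment. The chosen balls cover all the others that contain $x$, so by minimality there are no others.

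We have $\int N(f-s)\,d\lambda\ge0$ and $\mathbf 1_{\{F>s\}}\le N\le k$. Hence

$$
\int_{\{F>s\}}(s-f)_+\,d\lambda\le k\int(f-s)_+\,d\lambda .
$$

Multiply by $p(p-1)s^{p-2}$ and integrate over $s>0$. With $G=\max(F,f)\in L^p$, the result is

$$
\int D(f,G)\,d\lambda\le k\int f^p\,d\lambda=k .
$$

As in (2), Hölder's inequality gives $\|F\|_p\le\|G\|_p\le C_{p,k}$. ∎

## References

[1] B. Acciaio, M. Beiglböck, F. Penkner, W. Schachermayer and J. Temme, *A trajectorial interpretation of Doob's martingale inequalities*, Ann. Appl. Probab. 23 (2013), 1494–1505.

[2] A. Banerjee, X. Guo and H. Wang, *On the optimality of conditional expectation as a Bregman predictor*, IEEE Trans. Inform. Theory 51 (2005), 2664–2669.

[3] S. Cichomski and A. Osękowski, *Doob's estimate for coherent random variables and maximal operators on trees*, Probab. Math. Statist. 43 (2023), 109–119. Theorem numbers and comparisons refer to arXiv:2211.02434.

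[4] J. L. Doob, *Stochastic Processes*, Wiley, New York, 1953.

[5] L. Grafakos and J. Kinnunen, *Sharp inequalities for maximal functions associated with general measures*, Proc. Roy. Soc. Edinburgh Sect. A 128 (1998), 717–723.

[6] L. Grafakos and S. Montgomery-Smith, *Best constants for uncentred maximal functions*, Bull. London Math. Soc. 29 (1997), 60–64.
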